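\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\title[Complete families with constant periods]{Complete families of varieties of general type with constant periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$ we construct a smooth family of $n$-folds of general type, of maximal variation over a projective base of dimension $n-2$, in which the Hodge structures of the fibres and of all their finite \'etale covers are constant. No such variation is possible when $n\leq 2$.
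\end{abstract}

\maketitle

\section{Introduction}

Shafarevich's problem of 1962 asked which curves can carry a smooth, varying family of curves of genus at least two. Campana's version in higher dimensions says that a smooth family of canonically polarized manifolds over a special base is isotrivial. Taji \cite{Taj} proved this, building on Viehweg--Zuo \cite{VZ} and Campana--P\u aun. For fibres of general type, see \cite{PS,WW}.

For families of curves, Torelli's theorem also restricts the topology of the base. Viehweg and Zuo \cite{VZ} drew attention to such restrictions, and L\"u, Sun and Zuo \cite{LSZ} proposed studying them for fibres with semi-ample canonical bundle. For fibres of general type the problem reads as follows.

\begin{prob}[Topological Hyperbolicity]\label{top}
Let $B$ be the base of a smooth projective family of varieties of general type that is not birationally isotrivial. Is $\pi_1(B)$ infinite and non-abelian?
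\end{prob}

The answer is positive whenever a period map of the family is non-constant \cite[Prop.~2.1]{LSZ}. Period maps can be constant along varying families, for instance for the surfaces of Todorov \cite{Tod} and Barlow \cite{Bar}, but those families are not complete. One may therefore hope that over a \emph{projective} base the periods must vary, at least after passing to \'etale covers of the fibres. This would settle Problem~\ref{top} for projective bases. We show that it is false.

\begin{defn}[Constant Periods]
A smooth projective family $f:X\to B$ has \emph{constant periods} if the Hodge filtration on every $R^kf_*\mathbb C$ is locally constant. It has \emph{stably constant periods} if, for every ball $U\subset B$ and every finite \'etale cover $X'\to f^{-1}(U)$, the family $X'\to U$ has constant periods.
\end{defn}

\begin{thm}[Complete Families with Constant Periods]\label{main}
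For every $n\geq3$ there are a complex projective manifold $B$ of dimension $n-2$ and a smooth projective morphism $f:X\to B$ such that:
\begin{enumerate}
\item every fibre $X_t$ is a connected $n$-fold of general type;
\item each birational class occurs for only finitely many $t\in B$, so that $f$ has maximal variation;
\item $f$ has stably constant periods.
\end{enumerate}
\end{thm}

Constant periods make the Hodge metric flat. The monodromy then preserves both a lattice and a positive definite form, so it is finite. Together with \cite{Kol87}, this gives the following.

\begin{cor}[Triviality of the Hodge Bundles]
After a finite \'etale base change, all local systems $R^kf_*\mathbb Z$ and all bundles $R^qf_*\Omega^p_{X/B}$ of this family are trivial, while $\det f_*\omega_{X/B}^{\otimes m}$ is big for some $m$.
\end{cor}

The bound $n\geq 3$ is optimal (Proposition~\ref{surfaces}).

Theorem~\ref{main} falls short of the main problems in two respects. It does not decide Problem~\ref{top}: our bases are products of curves, and the theorem only shows that the problem cannot be solved through the periods of the fibres and their \'etale covers. Also, the construction yields resolutions of canonically polarized orbifolds (Remark~\ref{orb}). We do not know whether the fibres can be taken to be canonically polarized manifolds.

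The ingredients are classical: the branched covers of Kodaira \cite{Kod} and Parshin \cite{Par}, and Beauville's surface \cite{Bea}. Automorphisms acting trivially on rational cohomology are studied in \cite{CF,JLZ}. The idea of removing cohomology by a diagonal quotient occurs in the threefold of Ein and Lazarsfeld \cite{EL}. Singular fibres that topology does not detect are the subject of \cite{CKSW}.

The proof has two steps. First we build varieties fibred over a fixed product of curves, with constant general fibre and moving singular fibres (Section~\ref{construction}), and show that the birational class remembers where these fibres are (Section~\ref{variation}). Then we show that the Hodge structure does not (Section~\ref{periods}).

\section{Preliminaries}

We work over $\mathbb C$ and put $G=\mu_5$.

\begin{notation}
For a variety $Y$, set
$$[Y]=\sum_{k,w}(-1)^k\bigl[\mathrm{gr}^W_wH^k_c(Y,\Q)\bigr]$$
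in the Grothendieck ring of polarizable rational Hodge structures. This class is additive over stratifications. If $Y$ is smooth and projective, the weight $k$ part of $[Y]$ is $(-1)^k[H^k(Y,\Q)]$. By semisimplicity, $[Y]$ then determines each $H^k(Y,\Q)$ up to isomorphism.
\end{notation}

\begin{lem}[Cohomologically Trivial Twists]\label{twist}
Let a finite group $H$ act on a quasi-projective variety $P$ and on a projective variety $E$, possibly reducible. If $H$ acts trivially on $H^*(E,\Q)$, then $[(P\times E)/H]=[P/H]\cdot[E]$.
\end{lem}

\begin{proof}
As mixed Hodge structures,
$$H^*_c\bigl((P\times E)/H\bigr)=\bigl(H_c^*(P)\otimes H^*(E)\bigr)^H=H_c^*(P/H)\otimes H^*(E).\qedhere$$
\end{proof}

\begin{lem}[A Criterion for Constant Periods]\label{countable}
If the rational Hodge structures of the fibres of a smooth projective family fall into countably many isomorphism classes, then the family has constant periods.
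\end{lem}

\begin{proof}
Over a ball, identify all $H^k(X_t,\Q)$ with one vector space $H_\Q$. Isomorphic Hodge structures have Hodge flags in the same orbit of the countable group $\mathrm{GL}(H_\Q)$. The image of the period map in the flag manifold is thus countable and connected, hence a point.
\end{proof}

\begin{thm}[{Functorial Resolution, \cite[Thm.~3.36, Prop.~3.9.1]{Kol07}}]\label{res}
Every variety $Y$ has a projective resolution $\widetilde Y\to Y$, an isomorphism over the smooth locus, whose formation commutes with smooth morphisms. Algebraic group actions on $Y$ lift to $\widetilde Y$.
\end{thm}

\begin{prop}[Beauville's Surface]\label{beauville}
There is a smooth projective surface $S$ with ample canonical bundle and a faithful $G$-action, such that $G$ acts trivially on $H^*(S,\Q)$ and $S/G$ is simply connected.
\end{prop}

\begin{proof}
Let $F\subset\PP^2$ be the curve $x^5+y^5+z^5=0$, with the action of $\Gamma=\mu_5^3/\mu_5\cong\mathbb F_5^2$. Then $F/\Gamma\cong\PP^1$. The elements with fixed points fill three of the six lines of $\mathbb F_5^2$. Since $\mathrm{PGL}_2(\mathbb F_5)$ is $3$-transitive, some $\varphi\in\Aut(\Gamma)$ carries these lines to the other three. The action of $\Gamma$ on $F\times F$ by $(\gamma,\varphi(\gamma))$ is then free. Put $S=(F\times F)/\Gamma$. Its canonical bundle is ample.

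We have $b_1(S)=0$, and the Euler number of $S$ is $(-10)^2/25=4$. So $b_2(S)=2$, and $H^2(S,\Q)$ is spanned by the two classes coming from the factors.

Let $G$ act on the first factor by $[x:y:z]\mapsto[\zeta x:y:z]$. This descends to a faithful action on $S$ fixing both classes, hence all of $H^*(S,\Q)$.

Finally, $F/G\cong\PP^1$, so $S/G=(\PP^1\times F)/\Gamma$ maps to $F/\Gamma\cong \PP^1$ with general fibre $\PP^1$. It is therefore a normal rational projective surface. The fundamental group of a resolution is trivial and surjects onto $\pi_1(S/G)$.
\end{proof}

Fix a curve $R$ of genus $3$ with a fixed-point-free involution $\iota$.

\begin{prop}[Kodaira--Parshin Covers]\label{KP}
There are a connected finite \'etale cover $\beta:T\to R$ and a $G$-cover $\cC\to T\times R$ that is totally branched over the graphs $\Sigma,\Sigma'$ of $\beta,\iota\beta$ and \'etale elsewhere. The map $\cC\to T$ is smooth with connected fibres.
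\end{prop}

\begin{proof}
Start with a connected component $T$ of the pull-back of multiplication by $5$ on $\mathrm{Pic}^0(R)$ along $b\mapsto\mathcal O_R(b-\iota b)$. By the see-saw principle,
$$\mathcal O(\Sigma-\Sigma')\cong M^{\otimes5}\otimes \mathrm{pr}_T^*N$$
for line bundles $M$ on $T\times R$ and $N$ on $T$. After a further connected \'etale cover of degree $5$, the degree of $N$ is divisible by $5$, so $N$ is a fifth power. Then $\Sigma+4\Sigma'$ is divisible by $5$ in the Picard group.

Let $\cC$ be the normalization of the associated cyclic cover. The sections $\Sigma$ and $\Sigma'$ are disjoint. Near either one, $\cC$ has the form $u^5=x$, where $x$ is a relative coordinate vanishing on the section. This gives smoothness over $T$, and total branching gives connectedness of the fibres.
\end{proof}

\section{Construction of the family}\label{construction}

Put $d=n-2$, $B=T^d$ and $Z=R^d$. Let $G^d$ act on $\cC^d\times S$ by
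$$(g_1,\dots,g_d)\cdot(c_1,\dots,c_d,s)=(g_1c_1,\dots,g_dc_d,\ g_1\cdots g_d\,s).$$
Define
$$V=(\cC^d\times S)/G^d,\qquad X=\widetilde V,$$
and let $(f,h):X\to B\times Z$ be the induced projective morphism.

For $t=(t_1,\dots,t_d)\in B$, write $b_i=\beta(t_i)$ and
$$D_t=\bigcup_{i=1}^d\mathrm{pr}_i^{-1}\{b_i,\iota b_i\}\subset Z.$$
Over $Z\setminus D_t$, the map $h_t:X_t\to Z$ is a fibre bundle with fibre $S$.

\begin{defn}[Local Models]
Let $I\subset\{1,\dots,d\}$, and let $\chi=(\chi_i)_{i\in I}$ be faithful characters of $G$. Let $G^I$ act on $\A^I$ through $\chi$, and on $S$ through the product map. Put
$$W_\chi=(\A^I\times S)/G^I,$$
and let $E_\chi$ be the reduced fibre of $\widetilde W_\chi\to\A^I/G^I$ over the origin. For $I=\emptyset$ this is $S$. The action of $G$ on the factor $S$ induces actions on $W_\chi$, $\widetilde W_\chi$ and $E_\chi$.
\end{defn}

\begin{lem}\label{trivial}
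The group $G$ acts trivially on $H^*(E_\chi,\Q)$.
\end{lem}

\begin{proof}
For $I=\emptyset$ this is Proposition~\ref{beauville}. Otherwise pick $i\in I$. On $W_\chi$, applying $g$ to $S$ is the same as multiplying the $i$-th coordinate of $\A^I$ by $\chi_i(g)^{-1}$. So $G$ acts through the $\mathbb G_m$-action that scales this coordinate. By Theorem~\ref{res} that action lifts to $\widetilde W_\chi$, and it preserves $E_\chi$. A connected group acts trivially on cohomology.
\end{proof}

We index the strata of $(Z,D_t)$ independently of $t$. An index $\alpha$ consists of a subset $I$, with complement $J$, and a choice of $\Sigma$ or $\Sigma'$ for each $i\in I$. Let $z_i\in\{b_i,\iota b_i\}$ be the corresponding point, and put
$$Z_{\alpha,t}=\prod_{i\in I}\{z_i\}\times\prod_{j\in J}\bigl(R\setminus\{b_j,\iota b_j\}\bigr).$$
For $i\in I$, let $\chi_i$ be the character of $G$ on the normal bundle of the chosen ramification section of $\cC$. The tuple $\chi$ depends only on $\alpha$, and we write $E_\alpha=E_\chi$.

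\begin{prop}[Simultaneous Resolution]\label{charts}
The morphism $f$ is smooth with connected fibres, and each $X_t\to V_t$ is a resolution. For each $\alpha$ there is a $G^J$-torsor $P_{\alpha,t}\to Z_{\alpha,t}$ such that
$$h_t^{-1}(Z_{\alpha,t})_{\mathrm{red}}\cong(P_{\alpha,t}\times E_\alpha)/G^J$$
over $Z_{\alpha,t}$, where $G^J$ acts on $E_\alpha$ through the product map to $G$.
\end{prop}

\begin{proof}
Fix $t$ and $\alpha$. For $i\in I$, let $c_i\in\cC$ be the point over $(t_i,z_i)$. Choose a local equation $u_i$ for the ramification section through $c_i$ that is an eigenfunction of $G$. Choose a $G$-invariant Zariski neighbourhood $U_i$ of $c_i$ on which $u_i$ vanishes exactly at the ramification points and
$$(u_i,\mathrm{pr}_T):U_i\to\A^1\times T$$
is \'etale. For $j\in J$, let $U_j\subset\cC$ be the complement of the two ramification sections. Put
$$Q=(U_1\times\dots\times U_d\times S)/G^I.$$

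The group $G^J$ acts freely on $Q$, and $Q/G^J$ is an open subset of $V$ containing the preimage of $\{t\}\times Z_{\alpha,t}$. Next, the map
$$\prod_{i\in I}U_i\times S\to\A^I\times S\times T^I$$
is \'etale, is $G^I$-equivariant, and preserves stabilizers. It therefore induces isomorphisms on the completed local rings of the quotients. Since each $U_j\to T$ is smooth, the $G^J$-equivariant map $Q\to W_\chi\times B$ is smooth.

Theorem~\ref{res} now gives $G^J$-equivariant isomorphisms
\begin{equation}\label{chart}
Q\times_VX\cong\widetilde Q\cong Q\times_{W_\chi}\widetilde W_\chi .
\end{equation}
The right-hand side is smooth over $\widetilde W_\chi\times B$, hence over $B$. These \'etale charts cover $X$, so $f$ is smooth.

Since $V$ is normal, $X\to V$ has connected fibres. As $V_t$ is connected, so is $X_t$. The map $X_t\to V_t$ is an isomorphism over $Z\setminus D_t$, so it is a resolution.

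Finally, the reduced part of \eqref{chart} over $\{t\}\times Z_{\alpha,t}$ is $P_{\alpha,t}\times E_\chi$, where $P_{\alpha,t}=\prod_{j\in J}(U_j)_{t_j}$. Dividing by $G^J$ gives the last assertion.
\end{proof}

\begin{rem}[Canonically Polarized Orbifolds]\label{orb}
On $\prod_i\cC_{t_i}\times S$, every non-trivial element of $G^d$ acts non-trivially on at least two factors. The action is thus free in codimension one, and $V_t$ has quotient singularities and ample canonical divisor.
\end{rem}

\section{The birational variation}\label{variation}

\begin{prop}[The Fundamental Group]\label{pi}
The map $h_t$ induces an isomorphism $\pi_1(X_t)\cong\pi_1(Z)$.
\end{prop}

\begin{proof}
Resolving quotient singularities does not change the fundamental group \cite[Thm.~7.8]{Kol93}, so we may work with $V_t$. Let $V^\circ\subset V_t$ be the $S$-bundle over $Z\setminus D_t$. The map $\pi_1(V^\circ)\to\pi_1(V_t)$ is surjective by normality, and $\pi_1(V^\circ)\to\pi_1(Z)$ is also surjective. The kernel of the latter is normally generated by the image of $\pi_1(S)$ and by lifts of meridians around the components of $D_t$.

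Over a small polydisc $\Delta^d$ at a general point of such a component, $V_t$ is isomorphic to
$$\bigl((\Delta\times S)/G\bigr)\times\Delta^{d-1}.$$
This space deformation retracts onto $S/G$, which is simply connected. It contains a fibre $S$ and a lift of the meridian. So all the above generators die in $\pi_1(V_t)$, and the two surjections have the same kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
The fibration $h_t:X_t\to Z$ has general fibre $S$. Subadditivity of the Kodaira dimension for fibres of general type \cite{Kol87} gives
$$\kappa(X_t)\geq\kappa(S)+\kappa(Z)=2+d=n.$$
This proves (1).

By Proposition~\ref{pi}, the Albanese map of $X_t$ is $h_t$ followed by the embedding $Z\subset\mathrm{Alb}(Z)$. A birational map $X_t\dashrightarrow X_{t'}$ therefore covers an automorphism $a$ of $Z$. The generic fibres of $h_t$ and $h_{t'}$ are smooth with ample canonical bundle, so the induced birational map between them is an isomorphism.

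We claim that the generic fibre $S_t$ of $h_t$, as a variety over $K=\mathbb C(Z)$, determines $D_t$. Put
$$Y_t=\Bigl(\prod_i\cC_{t_i}\Bigr)\Big/\ker(G^d\to G).$$
This is an irreducible $G$-cover of $Z$, branched exactly along $D_t$, and $S_t$ is the twist of $S_K$ by the torsor $\Spec\mathbb C(Y_t)$. Hence
$$\mathrm{Isom}_K(S_K,S_t)\cong\Spec\mathbb C(Y_t)\times^G\Aut(S).$$
The group $\Aut(S)$ is finite and $G$ embeds in it, so this scheme is a disjoint union of copies of $\Spec\mathbb C(Y_t)$. Thus $S_t$ determines the extension $\mathbb C(Y_t)/K$, and with it the branch divisor $D_t$.

It follows that $a(D_t)=D_{t'}$. The group $\Aut(Z)$ is finite, and the map $t'\mapsto D_{t'}$ is finite-to-one. This proves (2).
\end{proof}

\section{The periods of the fibres and their covers}\label{periods}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $R'\to R$ be a connected \'etale cover of degree $m$, and put
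$$Z'=(R')^d,\qquad X'_t=X_t\times_ZZ'.$$
Let $Z'_{\alpha,t}\subset Z'$ be the preimage of $Z_{\alpha,t}$. It is a product of $|I|$ sets of $m$ points and of $|J|$ copies of $R'$ with $2m$ points removed. Hence
$$[Z'_{\alpha,t}]=m^{|I|}\bigl([R']-2m\bigr)^{|J|}.$$

By Proposition~\ref{charts}, the reduced part of $X'_t$ over $Z'_{\alpha,t}$ is $(P'\times E_\alpha)/G^J$ for a $G^J$-torsor $P'\to Z'_{\alpha,t}$. Lemmas~\ref{twist} and~\ref{trivial} give
$$[X'_t]=\sum_\alpha m^{|I|}\bigl([R']-2m\bigr)^{|J|}\,[E_\alpha].$$
The right-hand side does not involve $t$. Since $X'_t$ is smooth and projective, the isomorphism class of each $H^k(X'_t,\Q)$ is independent of $t$.

Every finite-index subgroup of $\pi_1(R)^d$ contains $\Lambda^d$ for some finite-index subgroup $\Lambda\subset\pi_1(R)$. By Proposition~\ref{pi}, every connected finite \'etale cover of $X_t$ is therefore dominated by some $X'_t$, and its cohomology is a direct summand of $H^*(X'_t,\Q)$.

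There are countably many covers $R'$, and a polarizable Hodge structure has finitely many direct summands up to isomorphism. So the Hodge structures of all finite \'etale covers of all the fibres $X_t$ fall into countably many isomorphism classes. Lemma~\ref{countable}, applied to any finite \'etale cover of $f^{-1}(U)$ with $U\subset B$ a ball, completes the proof.
\end{proof}

\section{Fibres of dimension at most two}

The lower bound on $n$ follows from known positivity theorems. We include the argument for completeness.

\begin{prop}[Optimality of the Dimension]\label{surfaces}
A smooth projective family of curves or surfaces of general type over a projective manifold, with constant periods, is birationally isotrivial.
\end{prop}

\begin{proof}
For curves this is Torelli's theorem. For surfaces, suppose the contrary. After pulling back, we may assume that $f:X\to B$ has maximal variation over a smooth projective curve. Since $(-1)$-curves deform and can be contracted in families, we may also assume that the fibres are minimal. This does not change the bundles $R^if_*\mathcal O_X$.

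Write $K=K_{X/B}$ and $c_2=c_2(\Omega_{X/B})$. For $m$ large and divisible, $f_*\mathcal O_X(mK)$ is ample \cite{Kol87}, and its pull-back generates $\mathcal O_X(mK)$. So $K$ and $K-\varepsilon X_t$ are nef for some $\varepsilon>0$.

If a foliation has pseudo-effective canonical class, then every torsion-free quotient of its cotangent sheaf has pseudo-effective determinant \cite[Thm.~1.2]{CP}. Thus $\Omega_{X/B}$ is generically semi-positive for all polarizations. For such a bundle on a threefold, with nef determinant, Miyaoka's inequality \cite[Thm.~6.1]{Miy} gives $c_2\cdot H\geq0$ for every nef class $H$. Hence
$$K\cdot c_2\geq\varepsilon\,c_2(X_t)>0.$$
By Grothendieck--Riemann--Roch,
$$\sum_i(-1)^i\deg R^if_*\mathcal O_X=-\frac{K\cdot c_2}{24}<0.$$
But constant periods make every $R^if_*\mathcal O_X$ flat, hence of degree zero. This is a contradiction.
\end{proof}

\end{document}
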